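\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\rd}{\mathrm{d}}

\title{A short proof of minimaxity under the half-Cauchy prior}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maruyama and Matsuda (2024) showed that the Bayes estimator of a $p$-variate normal mean under the half-Cauchy prior is minimax for $p\geq 7$. Their proof separates three ranges of $p$, and each range relies on interval arithmetic. We give an elementary proof which treats all $p\geq 7$ together and needs no computer. It rests on one integration by parts and the first four terms of a power series.
\end{abstract}

\section{Introduction}\label{sec:intro}

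We wish to estimate $\beta\in\mathbb{R}^p$, with loss $\|\hat\beta-\beta\|^2$, in the hierarchical model
\begin{equation}\label{model}
y\mid\beta\sim\mathcal{N}_p(\beta,I_p),\qquad
\beta\mid\kappa\sim\mathcal{N}_p\Bigl(0,\frac{1-\kappa}{\kappa}I_p\Bigr),\qquad
\pi(\kappa)\propto\kappa^{-1/2}(1-\kappa)^{-1/2},
\end{equation}
where $0<\kappa<1$. Under this hyperprior the scale $\{(1-\kappa)/\kappa\}^{1/2}$ has the half-Cauchy distribution. Given $\kappa$, we have $y\sim\mathcal{N}_p(0,\kappa^{-1}I_p)$ and $E[\beta\mid y,\kappa]=(1-\kappa)y$. Hence the Bayes estimator is
\begin{equation}\label{estimator}
\hat\beta=\left(1-
\frac{\int_0^1\kappa^{(p+1)/2}(1-\kappa)^{-1/2}\exp(-\kappa\|y\|^2/2)\,\rd\kappa}
{\int_0^1\kappa^{(p-1)/2}(1-\kappa)^{-1/2}\exp(-\kappa\|y\|^2/2)\,\rd\kappa}\right)y.
\end{equation}
The estimator $y$ is minimax with constant risk $p$ \citep[see][]{FSW-2018}, so $\hat\beta$ is minimax exactly when its risk never exceeds $p$.

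\citet{PS-2012} recommended the half-Cauchy prior as a default, and their numerical study suggested that \eqref{estimator} is minimax. The classical results on hyperpriors $\kappa^{a-1}(1-\kappa)^{b-1}$ do not settle this. \citet{Berger-1976} and \citet{Faith-1978} require $b\geq1$. \citet{Maruyama-1998} and \citet{MM-2023} allow some $b<1$, but not $a=b=1/2$. The latter paper also shows that the shrinkage function is not monotone, which rules out the criterion of \citet{Baranchik-1970}. The following theorem is due to \citet{MM-2024}.

\begin{theorem}\label{thm:main}
For every $p\geq7$, the estimator \eqref{estimator} is minimax.
\end{theorem}

Their proof treats $p\geq 11$, $8\le p\le 10$ and $p=7$ separately. It minimizes a quartic by Cardano's formula, and it uses interval arithmetic to verify inequalities for polynomials of degree up to $20$. We know of no other proof.

In this paper, we prove Theorem \ref{thm:main} by hand. We keep two ideas of \citet{MM-2024}: to bound Stein's unbiased risk estimate pointwise, and to bound a ratio of integrals by discarding the positive tail of a power series. Two further observations remove the computation. First, a shrinkage function can first reach a given level only where its derivative is nonnegative. This confines the crossing point to a range in which four terms of the series are enough. Second, a recurrence turns the resulting constant bound into a bound that improves as $\|y\|$ grows. Combining a first-order differential equation with a recurrence is a known way to bound ratios of special functions; see \citet{Segura-2011,Segura-2024}. No result from these papers is used below.

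The paper is arranged as follows. Section \ref{sec:sure} writes the unbiased risk estimate in terms of a family of shrinkage functions. Section \ref{sec:proof} derives Theorem \ref{thm:main} from a single bound on that family. The two lemmas involved are proved in Appendices \ref{app:identities} and \ref{app:bound}.

\section{Shrinkage functions and the unbiased risk estimate}\label{sec:sure}

For $s>0$ and $w\geq0$, let
\begin{equation}\label{def.phi}
J_s(w)=\int_0^1\kappa^{s-1}(1-\kappa)^{-1/2}e^{-w\kappa}\,\rd\kappa,
\qquad
\phi_s(w)=w\,\frac{J_{s+1}(w)}{J_s(w)}.
\end{equation}
Then $J_s'=-J_{s+1}$ and $0<J_{s+1}<J_s$. In particular, $\phi_s$ is smooth, $\phi_s(0)=0$, and $0<\phi_s(w)<w$ for $w>0$. With
\[
q=\frac{p+1}{2},\qquad w=\frac{\|y\|^2}{2},\qquad r(w)=\frac{J_{q+1}(w)}{J_q(w)},
\]
the estimator \eqref{estimator} is $\hat\beta=y+g(y)$, where $g(y)=-r(w)y$.

The identity of \citet{Stein-1981} states that
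\[
E\|y+g(y)-\beta\|^2=p+E\bigl[\|g(y)\|^2+2\operatorname{div}g(y)\bigr]
\]
for $y\sim\mathcal{N}_p(\beta,I_p)$, whenever $g$ is continuously differentiable and $g$ and its first derivatives grow at most polynomially. It applies here, since $0<r<1$ and $r'=r^2-J_{q+2}/J_q\in(-1,1)$. Using $wr=\phi_q$ and $wr'=r(\phi_q-\phi_{q+1})$, we get
\[
\|g\|^2+2\operatorname{div}g=2wr^2-2pr-4wr'=-2r\,(p+\phi_q-2\phi_{q+1}).
\]
Therefore
\begin{equation}\label{risk}
E\|\hat\beta-\beta\|^2=p-2E\bigl[r(w)\Delta(w)\bigr],
\qquad\text{where}\quad
\Delta=p+\phi_q-2\phi_{q+1}.
\end{equation}
This $\Delta$ is the function denoted by $\Delta(w;1/2,1/2)$ in \citet{MM-2024}. To control it, we use two forms of the classical contiguous relations for confluent hypergeometric functions.

\begin{lemma}\label{lem:identities}
For $s>0$ and $w>0$,
\begin{align}
w\phi_s'&=\phi_s\,(1+\phi_s-\phi_{s+1}),\label{derivative}\\
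\phi_{s+1}&=s+\frac12+w\Bigl(1-\frac{s}{\phi_s}\Bigr).\label{recurrence}
\end{align}
\end{lemma}

Appendix \ref{app:identities} contains the proof.

\section{Minimaxity for $p\geq7$ (Proof of Theorem \ref{thm:main})}\label{sec:proof}

Let $p\geq7$, so that $q\geq4$. By \eqref{risk}, it suffices to show that $\Delta(w)>0$ for every $w>0$. Fix $w>0$ and put
\[
v=\frac{q}{w},\qquad t=\phi_{q+1}-q-\frac12.
\]
Since $p=2q-1$, we have $\Delta=\phi_q-2-2t$. By \eqref{recurrence}, $t=w(1-q/\phi_q)$, and hence
\[
\phi_q\geq 2q-\frac{q^2}{\phi_q}=q+vt.
\]
Together with $q-2\geq q/2$, this gives
\begin{equation}\label{Delta.lower}
\Delta\geq\frac q2-(2-v)\,t.
\end{equation}
We also use Lemma \ref{lem:bound}, stated after this proof, which gives
\begin{equation}\label{two.bounds}
\phi_{q+1}<\frac87(q+1),\qquad \phi_{q+2}<\frac87(q+2).
\end{equation}

\medskip\noindent
[\textbf{Case} $v\geq2$]
Here $\phi_{q+1}<w\leq q/2$, so that $\Delta>p-q>0$.

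\medskip\noindent
[\textbf{Case} $5/14\leq v<2$]
By \eqref{two.bounds} and $q\geq4$,
\[
t<\frac{2q+9}{14}\leq\frac{17q}{56}.
\]
Hence
\[
(2-v)\,t<\frac{23}{14}\cdot\frac{17q}{56}=\frac{391}{784}\,q<\frac q2,
\]
and $\Delta>0$ by \eqref{Delta.lower}.

\medskip\noindent
[\textbf{Case} $0<v<5/14$]
By \eqref{recurrence} with $s=q+1$ and by \eqref{two.bounds},
\[
t-\frac12=\phi_{q+1}-(q+1)
=\frac{\phi_{q+1}}{w}\Bigl(\phi_{q+2}-q-\frac32\Bigr)
<\frac{8(q+1)}{7w}\cdot\frac{2q+11}{14}.
\]
Since $q\ge4$, we have $q+1\leq5q/4$ and $2q+11\leq19q/4$. So the right-hand side is at most $95qv/196<qv/2$. As $1/2\leq q/8$, it follows that $t<q(1+4v)/8$. The function $(2-v)(1+4v)$ increases on $[0,7/8]$, and hence
\[
(2-v)\,t<\frac q8\,(2-v)(1+4v)<\frac q8\cdot\frac{23}{14}\cdot\frac{17}{7}=\frac{391}{784}\,q<\frac q2.
\]
Again $\Delta>0$ by \eqref{Delta.lower}. Theorem \ref{thm:main} follows, and the risk is in fact strictly less than $p$ for every $\beta$. \qed

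\medskip
It remains to state the bound behind \eqref{two.bounds}.

\begin{lemma}\label{lem:bound}
If $s\geq5$, then $\phi_s(w)<8s/7$ for all $w\geq0$.
\end{lemma}

Appendix \ref{app:bound} contains the proof. In terms of Kummer's function $M$, the lemma says that $M(-1/2,s+1/2,w)/M(1/2,s+1/2,w)>-1/7$. \citet[Lemma 4.2]{MM-2024} verified the sharper lower bound $-1/8$ by computer for four values of $s$, and needed two more verified bounds for $p=7$. The weaker constant suffices here because the lemma is applied at $s=q+2$ as well as at $s=q+1$.

\appendix

\section{Proof of Lemma \ref{lem:identities}}\label{app:identities}

Since $J_s'=-J_{s+1}$, logarithmic differentiation of $\phi_s=wJ_{s+1}/J_s$ gives \eqref{derivative}. Next,
\[
\frac{\rd}{\rd\kappa}\Bigl\{\kappa^s(1-\kappa)^{1/2}e^{-w\kappa}\Bigr\}
=\Bigl\{s-\Bigl(s+\frac12+w\Bigr)\kappa+w\kappa^2\Bigr\}\kappa^{s-1}(1-\kappa)^{-1/2}e^{-w\kappa}.
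\]
The function being differentiated vanishes at $\kappa=0$ and at $\kappa=1$. Integrating over $(0,1)$, we obtain
\[
sJ_s-\Bigl(s+\frac12+w\Bigr)J_{s+1}+wJ_{s+2}=0,
\]
and division by $J_{s+1}$ gives \eqref{recurrence}. \qed

\section{Proof of Lemma \ref{lem:bound}}\label{app:bound}

Suppose that the lemma fails for some $s\geq 5$. Since $\phi_s(0)=0$, there is a smallest $w>0$ with $\phi_s(w)=8s/7$, and $\phi_s'(w)\geq0$ at this point. By \eqref{recurrence} and \eqref{derivative},
\[
s+\frac12+\frac w8=\phi_{s+1}(w)\leq\phi_s(w)+1=\frac{8s}{7}+1.
\]
Thus $w\leq8s/7+4$. Since $s\geq5$, it follows that
\begin{equation}\label{z.small}
z:=\frac{w}{2s+1}\leq\frac47+\frac{24}{7(2s+1)}\leq\frac{68}{77}<\frac89.
\end{equation}

Let $c_n=B(s,n+1/2)\,w^n/n!>0$, where $B$ is the beta function. Expand $e^{w(1-\kappa)}$ in powers of $w$, and use $B(s+1,n-1/2)=\{2s/(2n-1)\}B(s,n+1/2)$ for $n\geq1$. This gives
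\[
e^wJ_s=\sum_{n=0}^\infty c_n,\qquad
e^w\,wJ_{s+1}=\sum_{n=1}^\infty B\Bigl(s+1,n-\frac12\Bigr)\frac{w^n}{(n-1)!}
=s\sum_{n=0}^\infty\frac{2n}{2n-1}\,c_n.
\]
The equality $\phi_s(w)=8s/7$ therefore reads
\begin{equation}\label{series}
0=\frac{7e^w}{2s}\Bigl(\frac{8s}{7}J_s-wJ_{s+1}\Bigr)
=\sum_{n=0}^\infty\frac{n-4}{2n-1}\,c_n
\geq4c_0-3c_1-\frac23c_2-\frac15c_3,
\end{equation}
where we have discarded the nonnegative terms with $n\geq4$. On the other hand,
\[
\frac{c_{n+1}}{c_n}=\frac{2n+1}{n+1}\cdot\frac{w}{2s+2n+1}\leq\frac{2n+1}{n+1}\,z,
\]
so that $c_1\leq zc_0$, $c_2\leq\frac32z^2c_0$ and $c_3\leq\frac52z^3c_0$. By \eqref{z.small}, the right-hand side of \eqref{series} is at least
\[
c_0\Bigl(4-3z-z^2-\frac{z^3}{2}\Bigr)\geq c_0\Bigl(4-\frac92z\Bigr)>0,
\]
which is a contradiction. \qed

\begin{thebibliography}{99}

\bibitem[Baranchik(1970)]{Baranchik-1970}
Baranchik, A.~J. (1970). A family of minimax estimators of the mean of a multivariate normal distribution. \emph{Ann. Math. Statist.} \textbf{41}, 642--645.

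\bibitem[Berger(1976)]{Berger-1976}
Berger, J.~O. (1976). Admissible minimax estimation of a multivariate normal mean with arbitrary quadratic loss. \emph{Ann. Statist.} \textbf{4}, 223--226.

\bibitem[Faith(1978)]{Faith-1978}
Faith, R.~E. (1978). Minimax Bayes estimators of a multivariate normal mean. \emph{J. Multivariate Anal.} \textbf{8}, 372--379.

\bibitem[Fourdrinier et~al.(2018)]{FSW-2018}
Fourdrinier, D., Strawderman, W.~E. and Wells, M.~T. (2018). \emph{Shrinkage Estimation}. Springer.

\bibitem[Maruyama(1998)]{Maruyama-1998}
Maruyama, Y. (1998). A unified and broadened class of admissible minimax estimators of a multivariate normal mean. \emph{J. Multivariate Anal.} \textbf{64}, 196--205.

\bibitem[Maruyama and Matsuda(2023)]{MM-2023}
Maruyama, Y. and Matsuda, T. (2023). Minimaxity under half-Cauchy type priors. arXiv:2308.09339.

\bibitem[Maruyama and Matsuda(2024)]{MM-2024}
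Maruyama, Y. and Matsuda, T. (2024). Minimaxity under the half-Cauchy prior. arXiv:2406.08892.

\bibitem[Polson and Scott(2012)]{PS-2012}
Polson, N.~G. and Scott, J.~G. (2012). On the half-Cauchy prior for a global scale parameter. \emph{Bayesian Anal.} \textbf{7}, 887--902.

\bibitem[Segura(2011)]{Segura-2011}
Segura, J. (2011). On bounds for solutions of monotonic first order difference-differential systems. arXiv:1110.0870.

\bibitem[Segura(2024)]{Segura-2024}
Segura, J. (2024). On bounds for ratios of contiguous hypergeometric functions. arXiv:2408.05573.

\bibitem[Stein(1981)]{Stein-1981}
Stein, C.~M. (1981). Estimation of the mean of a multivariate normal distribution. \emph{Ann. Statist.} \textbf{9}, 1135--1151.

\end{thebibliography}

\end{document}
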